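\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\hM}{\widehat M}
\newcommand{\tM}{\widetilde M}
\newcommand{\hU}{\widehat U}
\newcommand{\Mol}{\mathscr C}
\newcommand{\RR}{\mathbb R}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title{Short proofs for blown-up singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Caramello and Ribeiro dos Santos on blow-ups of singular Riemannian foliations. Their closedness criterion follows from a bound on the first Betti number of a fiber of Molino's basic fibration. This proof uses no deformations or orbifolds, and it shows that the hypotheses on the Molino sheaf and on the codimensions of the strata can be dropped. Their long exact sequence in basic cohomology comes from a single short exact sequence of complexes. We also shorten the comparison of Molino sheaves and the Gromov--Hausdorff approximation of the space of leaf closures.
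\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Blowing up a submanifold separates the lines normal to it and leaves its complement untouched. For a singular Riemannian foliation $(M,\F)$, the natural center is the minimal locus $\Sigma$, formed by the leaves of least dimension. Molino \cite{desmolino} used this operation to resolve the foliation by leaf closures of a regular Riemannian foliation. Alexandrino \cite{alex} extended it to all singular Riemannian foliations of compact manifolds. We write $\pi\colon(\hM,\hF)\to(M,\F)$ for one blow-up and $E=\pi^{-1}(\Sigma)$ for its exceptional divisor. Iteration ends with a regular foliation, the desingularization $\Pi\colon(\tM,\tF)\to(M,\F)$.

Caramello and Ribeiro dos Santos \cite{CS} prove four main theorems about this construction. We reprove all four, keeping their lettering. The principal simplifications are in Theorems B and D. The first theorem concerns the Molino sheaf $\Mol_\F$, whose orbits are the leaf closures.

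\begin{thmx}[Theorem \ref{sheaf}]
If $M$ is compact and $\Mol_\F$ is smooth, then lifting transverse fields gives an isomorphism $\pi^{-1}\Mol_\F\cong\Mol_{\hF}$. In particular, $\Mol_{\hF}$ is smooth.
\end{thmx}

We keep from \cite{CS} the use of the rigidity of Killing fields. The properties of lifts come from a density lemma that needs no model of $\hF$ along $E$, and the isomorphism needs to be checked only on a dense set.

\begin{thmx}[Theorem \ref{closed} and Proposition \ref{codimtwo}]
Let $M$ be compact and connected, with finite fundamental group. Let $\Sigma_1,\dots,\Sigma_\ell$ be the components of even codimension of the successive blow-up centers. If $\chi(M)\ne\sum_j\chi(\Sigma_j)$, then all leaves of $\F$ are closed.
\end{thmx}

In \cite{CS} it is assumed, in addition, that $\Mol_\F$ is smooth and that all singular strata have codimension at least three. Whether $\Mol_\F$ is always smooth is an open problem; see \cite{CS2} for recent progress. For regular foliations, Ghys \cite{ghys} found one closed leaf, and Caramello and T\"oben \cite[Theorem F]{CT} proved that all leaves are closed.

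The proof in \cite{CS} builds on \cite{CT}. It uses Theorem A to reach a Killing foliation and deforms that foliation into closed ones. It then bounds their holonomy by means of classifying spaces of orbifolds, triangulations and the transfer. We work directly with a leaf closure $N$ in the transverse frame bundle of $\tF$. By Stokes' theorem, the Euler class of the leaves is nonzero on $N$. This forces $b_1(N)\le\dim N-\dim\F$, which is too small for $N$ to carry a dense nonclosed leaf. The Molino sheaf plays no role.

\begin{thmx}[Theorem \ref{GH}]
Let $\F$ be a singular Killing foliation of codimension $d$ on a compact connected manifold $M$. Then $M/\overline\F$ is a Gromov--Hausdorff limit of $d$-dimensional Riemannian orbifolds $\tM/\mathcal G_i$, where the $\mathcal G_i$ are closed Riemannian foliations of codimension $d$ on $\tM$ with bundle-like metrics.
\end{thmx}

Like \cite{CS}, we quote the regular case from Caramello and Neubauer \cite{CN}. What we simplify is the reduction to that case. It is done in one step on $\tM$, without estimates on Alexandrino's metrics.

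\begin{thmx}[Theorem \ref{les}]
For a complete singular Riemannian foliation there is a natural long exact sequence in basic cohomology
\begin{equation}\label{sequence}
\cdots\to H^i(\F)\xrightarrow{(\pi^*,\,i_\Sigma^*)}H^i(\hF)\oplus H^i(\F|_\Sigma)\xrightarrow{i_E^*-(\pi|_E)^*}H^i(\hF|_E)\to\cdots,
\end{equation}
where $i_\Sigma$ and $i_E$ are the inclusions. If $\pi^*$ is injective in degree $i+1$, then, as vector spaces,
\begin{equation}\label{splitting}
H^i(\hF)\cong\pi^*H^i(\F)\oplus\frac{H^i(\hF|_E)}{(\pi|_E)^*H^i(\F|_\Sigma)}.
\end{equation}
\end{thmx}

The proof in \cite{CS} uses relative basic cohomology, an auxiliary fiber product complex and two applications of the five lemma. All of these can be omitted: once $\Sigma$ and $E$ are replaced by tubes, the sequence is already exact on forms. This is a variant of the classical Mayer--Vietoris computation for blow-ups \cite[Chapter 4, \S6]{GH}; see \cite{schuessler} for real blow-ups and Lie algebroids.

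The proofs of Theorems A, B and D are independent of one another, and no result of \cite{CS} is assumed.

\section{Background}

Manifolds are taken to be connected, since one can work on each component. Cohomology has real coefficients.

\subsection{Singular Riemannian foliations}\label{srf}

A partition $\F$ of $(M,g)$ into connected immersed submanifolds, the leaves, is a \emph{singular Riemannian foliation} if two conditions hold. First, the smooth fields tangent to all leaves span the tangent space of each leaf. Second, $g$ is \emph{adapted}: a geodesic perpendicular to one leaf is perpendicular to every leaf it meets. We assume that $g$ is complete. For a regular foliation, adapted metrics are also called \emph{bundle-like}.

A set is \emph{saturated} if it is a union of leaves. A map is \emph{foliate} if it sends leaves into leaves. A vector field is \emph{foliate} if its brackets with tangent fields are tangent or, equivalently, if its flow is foliate. Its class modulo tangent fields is a \emph{transverse field}. A form $\alpha$ is \emph{basic} if $\iota_v\alpha=0$ and $\iota_vd\alpha=0$ for all $v$ tangent to the leaves. Basic forms make up a complex $\Omega(\F)$ with cohomology $H(\F)$. The usual homotopy operator of a homotopy through foliate maps preserves basic forms, so $H(\F)$ is invariant under such homotopies \cite[Section 2]{car}.

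The \emph{strata} are the components of the sets on which the leaf dimension is constant. They are submanifolds, and each leaf closure is a saturated submanifold of a stratum. The singular strata have codimension at least two, and their complement $M_\reg$ is open, dense and connected \cite[Chapter 6]{molino}. We also use two standard facts about a closed saturated set $C$.
\begin{enumerate}
\item[(S1)] The function $d(\cdot,C)$ is constant on leaves, hence on leaf closures. This follows from the first variation formula, because shortest geodesics to $C$ are perpendicular to the leaves.
\item[(S2)] Each saturated open neighborhood of $C$ contains the support of a smooth basic function $M\to[0,1]$ equal to $1$ near $C$. See \cite[Lemma 2.2.1]{RSW} or Remark \ref{tubes}.
\end{enumerate}

\subsection{Molino's theory}\label{molinotheory}

Let $\F$ be a regular, transversely oriented Riemannian foliation of dimension $p$ and codimension $q$ on a compact manifold $M$. Let $\tau\colon P\to M$ be the $\mathrm{SO}(q)$-bundle of oriented orthonormal frames of the normal bundle $\nu\F$. We use the structure theorems of Molino and Fedida in the following form; see \cite[Chapters 3--5]{molino} or \cite[Chapter 4]{MM}.
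\begin{enumerate}
\item[(M1)] $\F$ lifts to a $p$-dimensional foliation $\F^\#$ of $P$, whose leaves cover those of $\F$. The transverse Levi-Civita connection form $(\omega_{ij})$ is $\F^\#$-basic.
\item[(M2)] The leaf closures of $\F^\#$ are the fibers of a smooth fiber bundle $\rho\colon P\to W$, the \emph{basic fibration}.
\item[(M3)] On a fiber $N$, the foliation $\F^\#$ is a Lie foliation with dense leaves. In particular, there is a homomorphism $h\colon\pi_1(N)\to G$ with dense image, where $G$ is a connected, simply connected Lie group of dimension $\dim N-p$.
\end{enumerate}

The Molino sheaf is needed only for Theorems A and C. Let $\F$ be singular again. On $M_\reg$, the sections of $\Mol_\F$ are the transverse fields whose small-time local flows lie in the closure of the holonomy pseudogroup \cite[Appendix D]{molino}. This description involves no metric and is compatible with restriction to saturated open sets. The sheaf is locally constant, and for every adapted metric its sections project to Killing fields on local transversals.

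It extends to a locally constant sheaf on $M$ \cite[Lemma 6.5]{molino}. Since the singular strata do not locally disconnect $M$, the extension satisfies
\begin{equation}\label{extension}
\Mol_\F(V)=\Mol_\F(V\cap M_\reg)\qquad\text{for all open }V\subset M.
\end{equation}
The sheaf is \emph{smooth} if each of its germs is represented by a smooth foliate field. The foliation is \emph{Killing} if $\Mol_\F$ is smooth and constant.

\section{Blow-up of singular Riemannian foliations}\label{blowup}

We recall the construction of \cite{alex}. Suppose that $\F$ is not regular, and let $U$ be a saturated tubular neighborhood of the closed submanifold $\Sigma$. For compact $M$ any thin tube will do; for the general case see Remark \ref{tubes}. The homotheties $\exp(w)\mapsto\exp(\lambda w)$, with $w$ normal to $\Sigma$, are foliate. This includes the projection $\lambda=0$ and, where defined, the reflection $\lambda=-1$; see \cite[Propositions 2.7 and 2.13]{alex} and \cite[Remark 2.1]{LT}.

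The manifold $\hM$ is obtained by replacing $U$ with the set $\hU$ of classes $[v,t]=[-v,-t]$, where $v$ is a unit normal vector of $\Sigma$ and $tv$ lies in the domain of the tube. The blow-down is $\pi[v,t]=\exp(tv)$. Off $E=\{t=0\}$, the pulled-back foliation is locally the product of a foliation in the variable $v$ with the points of the $t$-axis. By definition, $\hF$ extends this product over $t=0$. Thus $\pi$ is foliate, and it is a foliated diffeomorphism off $E$. The homotheties and the maps $[v,t]\mapsto[v,\lambda t]$ are foliate deformation retractions, so restriction gives isomorphisms
\begin{equation}\label{retract}
H(\F|_U)\cong H(\F|_\Sigma),\qquad H(\hF|_{\hU})\cong H(\hF|_E).
\end{equation}

For compact $M$, Alexandrino \cite[Theorem 1.2]{alex} proves that $\hF$ is a singular Riemannian foliation for some metric, and that finitely many blow-ups give a regular Riemannian foliation $\tF$ on a compact manifold $\tM$. All centers consist of singular leaves. We therefore regard $M_\reg$ as a dense, open, saturated subset of $\hM$ and of $\tM$. In particular, these manifolds are connected.

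\begin{lemma}\label{density}
In a singular Riemannian foliation, a smooth local vector field that is tangent to the leaves on a dense subset of its domain is tangent to them everywhere.
\end{lemma}

\begin{proof}
Let $X$ be the field, $Q$ a small open piece of a leaf, and $f$ the squared radius function on a tube around $Q$. The gradient of $f$ is tangent to geodesics normal to $Q$, so it is perpendicular to the leaves. Hence $Xf$ vanishes on a dense set, and so identically. The flow of $X$ therefore preserves $f^{-1}(0)=Q$.
\end{proof}

\begin{lemma}\label{lift}
Let $M$ be compact. Each local foliate field $X$ lifts to a foliate field $\widehat X$ on $\hM$, which is tangent if $X$ is. Moreover, $\pi$ and $\Pi$ map each leaf onto a leaf.
\end{lemma}

\begin{proof}
The flow of $X$ preserves leaf dimensions, so $X$ is tangent to $\Sigma$. Any field tangent to the center of a blow-up lifts smoothly \cite{AK}. If $Y$ is tangent to $\hF$, then $[\widehat X,Y]$ is tangent off $E$, hence everywhere by Lemma \ref{density}. The same applies to $\widehat X$ itself when $X$ is tangent. The last claim follows because the flows of tangent fields act transitively on each leaf of $\F$, and they lift.
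\end{proof}

\begin{obs}\label{tubes}
For noncompact $M$, the tube $U$ and the cutoff in (S2) are part of the setting of \cite[Section 6]{CS}. For completeness, we check that they exist.

Let $S$ be a closed saturated submanifold and $r=d(\cdot,S)$. A point $y\notin S$ lies outside the closed set $\Cut(S)$ exactly when $r(y')-r(y)=d(y,y')$ for some $y'\ne y$. By (S1), this equality persists when $y$ moves in its leaf and $y'$ is replaced by a nearest point of its own leaf closure. So $\Cut(S)$ is saturated.

Given a saturated open set $O\supset\Sigma$, put $Z=\Cut(\Sigma)\cup(M\setminus O)$ and
\[U=\{y\mid 2d(y,\Sigma)<d(y,Z)\}\subset O.\]
This set is open and saturated. By the triangle inequality, it is preserved by the homotheties with $0\le\lambda\le1$, and it is covered by tubes over relatively compact open subsets of $\Sigma$ that miss $\Cut(\Sigma)$. The cited results on homotheties apply in these tubes.

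For (S2), let $O\supset C$ be saturated and open. By (S1), a leaf closure $B\subset C$ has positive distance from $\Cut(B)\cup(M\setminus O)$. So some function $\varphi_B$ of $d(\cdot,B)$ is a smooth basic bump function, equal to $1$ near $B$ and supported in a tube of radius at most $1$ inside $O$. Closed balls of $M/\overline\F$ are compact. Hence there is a family of these functions with locally finite supports such that, near each point of $C$, one of them equals $1$. Take $1-\prod(1-\varphi_B)$.
\end{obs}

\section{Dynamics of the blown-up foliation}

\subsection{The Molino sheaf}

\begin{thm}\label{sheaf}
If $M$ is compact and $\Mol_\F$ is smooth, then $X\mapsto\widehat X$ induces an isomorphism $\pi^{-1}\Mol_\F\to\Mol_{\hF}$, and $\Mol_{\hF}$ is smooth.
\end{thm}

\begin{proof}
Let the smooth foliate field $X$ represent a local section of $\Mol_\F$. On $M_\reg$ the two foliations coincide, so $\widehat X$ is a section of $\Mol_{\hF}$ there. Take a small connected transversal at any regular point of $\hF$ in the domain of $\widehat X$. On it, $\widehat X$ is Killing by continuity, and it agrees with a section of $\Mol_{\hF}$ on a nonempty open set. Killing fields that agree on an open set are equal. So $\widehat X$ is a section at all regular points, and by \eqref{extension} on its whole domain.

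Lifting thus defines a morphism $\pi^{-1}\Mol_\F\to\Mol_{\hF}$ of locally constant sheaves of Lie algebras. It is the identity over the dense set $M_\reg$, so it is an isomorphism. In particular, every germ of $\Mol_{\hF}$ is represented by a smooth lift.
\end{proof}

\subsection{Closed leaves}

We need two lemmas. The first uses the notation of (M1)--(M3).

\begin{lemma}\label{euler}
Let $\F$ be a regular Riemannian foliation of a compact manifold $M$, with $T\F$ and $\nu\F$ oriented. If $\chi(M)\ne0$, then the Euler class of $\tau^*T\F$ has nonzero restriction to every fiber $N$ of $\rho$.
\end{lemma}

\begin{proof}
Let $e$ be the pullback to $P$ of a closed $p$-form representing the Euler class of $T\F$. The Euler class of $\nu\F$ is represented by a basic $q$-form $\epsilon$: the normalized Pfaffian of the transverse curvature if $q$ is even, and zero if $q$ is odd. Let $\mu$ be the multiple of $\bigwedge_{i<j}\omega_{ij}$ with integral $1$ on the fibers of $\tau$, and put $\sigma=\tau^*\epsilon\wedge\mu$. Since $TM\cong T\F\oplus\nu\F$, integration along the fibers of $\tau$ gives
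\[\int_Pe\wedge\sigma=\chi(M).\]
The form $\sigma$ is basic, and its degree is the codimension of $\F^\#$. Hence $d\sigma=0$, and $df\wedge\sigma=0$ for every basic function $f$.

Suppose that $e$ is exact on one fiber of $\rho$. Since $W$ is connected, it is exact on every fiber. Cover $W$ by finitely many balls $W_j$, and write $e=d\alpha_j$ on $\rho^{-1}(W_j)\cong W_j\times N$. Let $(f_j)$ be the pullback of a subordinate partition of unity on $W$. The $f_j$ are basic, so
\[e\wedge\sigma=d\Bigl(\sum_jf_j\,\alpha_j\wedge\sigma\Bigr).\]
Stokes' theorem gives $\chi(M)=0$, a contradiction.
\end{proof}

The second lemma is purely topological. It uses the derivation from Wang's sequence \cite{wang}, and it is a cohomological form of the torus splitting idea of Gottlieb \cite{gottlieb} and Oprea \cite{oprea}.

\begin{lemma}\label{betti}
Let $P\to W$ be a smooth fiber bundle with compact connected fiber $N$, such that $\pi_1(N)\to\pi_1(P)$ has finite image. If some $e\in H^p(P)$ has $e|_N\ne0$, then $p+b_1(N)\le\dim N$.
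\end{lemma}

\begin{proof}
Let $\gamma\colon S^1\to N$ be a loop, based at $x_0=\gamma(1)$, that extends to a disk $\delta\colon D^2\to P$. A bundle over a disk is trivial. So there is a map $\Phi\colon D^2\times N\to P$ that identifies $\{z\}\times N$ with the fiber through $\delta(z)$, and is the identity for $z=1$. It restricts to a map $A\colon S^1\times N\to N$. We have $\delta(z)=\Phi(z,s(z))$ for some $s\colon D^2\to N$, so $\gamma$ is homotopic in $N$ to $A(\cdot,x_0)$.

Let $u\in H^1(S^1)$ have integral $1$, and define $\theta_\gamma\colon H^*(N)\to H^{*-1}(N)$ by
\[A^*a=1\times a+u\times\theta_\gamma(a).\]
Since $A^*$ is multiplicative, $\theta_\gamma$ is a graded derivation. For $\beta\in H^1(N)$ we have $\theta_\gamma(\beta)=\beta(\gamma)$. Also $\theta_\gamma(e|_N)=0$, because $A^*(e|_N)$ extends over $D^2\times N$ as $\Phi^*e$.

The loops considered form a subgroup of finite index in $\pi_1(N)$. We can therefore choose among them a basis $\gamma_1,\dots,\gamma_b$ of $H_1(N;\RR)$. If $\beta_1,\dots,\beta_b$ is the dual basis, then
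\[\theta_{\gamma_b}\cdots\theta_{\gamma_1}\bigl(\beta_1\cdots\beta_b\cdot e|_N\bigr)=e|_N\ne0.\]
Hence $H^{b+p}(N)\ne0$.
\end{proof}

\begin{prop}\label{regular}
Let $\F$ be a regular Riemannian foliation of a compact manifold $M$ with $\chi(M)\ne0$. If $\pi_1(B)\to\pi_1(M)$ has finite image for some leaf closure $B$, then all leaves are compact.
\end{prop}

\begin{proof}
Pass to a finite cover on which $T\F$ and $\nu\F$ are oriented. Then take the product with $S^4$, foliated by points, so that $q\ge3$. Both steps preserve the hypotheses, and compactness of the leaves descends.

Let $N$ be a fiber of $\rho$ with $\tau(N)=B$. The group $\pi_1(N)$ has finite image in $\pi_1(M)$. Since $\pi_1(\mathrm{SO}(q))$ is finite, it also has finite image in $\pi_1(P)$. Lemmas \ref{euler} and \ref{betti} give
\[b_1(N)\le k,\qquad\text{where }k=\dim N-p.\]

Now consider $h\colon\pi_1(N)\to G$ from (M3). A standard argument, familiar from the simply connected case \cite{ghys,molino}, shows that $G$ is abelian. Indeed, the kernel $K$ of $\pi_1(N)\to\pi_1(P)$ is a quotient of $\pi_2(W)$, so it is abelian. The closure of $h(K)$ has finite index in the connected group $G$, so it equals $G$. Thus $G\cong\RR^k$.

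The image of $h$ is then a free abelian group of rank at most $b_1(N)\le k$. Such a subgroup of $\RR^k$ is a lattice or lies in a proper subspace, so it is dense only if $k=0$. Hence the fibers of $\rho$ are the leaves of $\F^\#$. They are compact, and so are their images, the leaves of $\F$.
\end{proof}

We return to a singular foliation of a compact manifold. The spaces $\hM/E$ and $M/\Sigma$ are homeomorphic, so $\chi(\hM)-\chi(E)=\chi(M)-\chi(\Sigma)$. Over a component of $\Sigma$ of codimension $c$, the divisor $E$ is a bundle with fiber $\RR\mathbb P^{c-1}$. This fiber has Euler characteristic $1$ for odd $c$ and $0$ for even $c$. Summing over all the blow-ups, with the $\Sigma_j$ as in Theorem B, we get
\begin{equation}\label{chi}
\chi(\tM)=\chi(M)-\sum_{j=1}^\ell\chi(\Sigma_j).
\end{equation}

\begin{thm}\label{closed}
Let $\F$ be a singular Riemannian foliation of a compact manifold $M$ with finite fundamental group. If the singular strata have codimension at least three and $\chi(M)\ne\sum_j\chi(\Sigma_j)$, then all leaves are closed.
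\end{thm}

\begin{proof}
By general position, $\pi_1(M_\reg)\cong\pi_1(M)$ is finite. The closure $B$ of a regular leaf is a compact subset of $M_\reg$. It is therefore a leaf closure of $\tF$, and $\pi_1(B)\to\pi_1(\tM)$ factors through $\pi_1(M_\reg)$. By \eqref{chi} and Proposition \ref{regular}, the leaves of $\tF$ are compact. By Lemma \ref{lift}, the leaves of $\F$ are their images.
\end{proof}

This already contains \cite[Theorem B]{CS}. The next observation removes the hypothesis on codimensions.

\begin{prop}\label{codimtwo}
If $M$ is compact and $\F$ has a singular stratum $S$ of codimension two, then $\chi(M)=\sum_j\chi(\Sigma_j)$.
\end{prop}

\begin{proof}
For $x\in S$, the infinitesimal foliation restricts to the normal space $\nu_xS$. Its leaves there lie in spheres about the origin, and the origin is its only point leaf \cite[Remark 2.5]{AR}. As $\nu_xS$ is a plane, the other leaves are circles. Thus, in a tube over a relatively compact open subset of $S$, the normal circles are tangent to $\F$.

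Choose such a tube containing a leaf closure of $S$. By (S1), it also contains a regular leaf closure $B$, and the circles define a line subbundle of $T\tF|_B$. Pass to a finite cover of $\tM$ orienting $T\tF$ and $\nu\tF$, and take a fiber $N$ of the basic fibration lying over $B$. The pullback of $T\tF$ to $N$ has a line subbundle. Reversing that line reverses the orientation, so the real Euler class vanishes on $N$. Lemma \ref{euler} gives $\chi(\tM)=0$, and \eqref{chi} applies.
\end{proof}

\section{Blown-up leaf spaces}

The distance in $M/\overline\F$ is the distance between leaf closures as subsets of $M$. We quote the regular case of Theorem C \cite[Theorem 5.2]{CN}. It states that, for a regular Killing foliation of a compact manifold with a bundle-like metric, the space of leaf closures is a Gromov--Hausdorff limit of leaf spaces of closed Riemannian foliations. These are defined on the same manifold, have the same codimension, and carry bundle-like metrics.

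To pass to the singular case we interpolate dual metrics, a device also used for Lie groupoids in \cite{dHF}. As in \cite[Section 5]{CS}, we compare distances along curves that avoid the singular set.

\begin{thm}\label{GH}
Let $\F$ be a singular Killing foliation of codimension $d$ on a compact manifold $(M,g)$. There are closed Riemannian foliations $\mathcal G_i$ of codimension $d$ on $\tM$, with bundle-like metrics, such that the $d$-dimensional Riemannian orbifolds $\tM/\mathcal G_i$ converge to $M/\overline\F$ in the Gromov--Hausdorff sense.
\end{thm}

\begin{proof}
Take any bundle-like metric $\tilde g$ on $\tM$, scaled so that $\tilde g\ge\Pi^*g$. By (S1) and (S2), there are basic functions $\varphi_n\colon\tM\to[0,1]$, supported in $M_\reg$ and equal to $1$ at distance at least $1/n$ from its complement. Define metrics $g_n$ on $\tM$ through their duals:
\[g_n^*=\varphi_n\,g^*+(1-\varphi_n)\,\tilde g^*.\]
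A metric is bundle-like exactly when $|df|^2$ is basic for every local basic function $f$. Hence $g_n$ is bundle-like. Moreover, $\Pi^*g\le g_n\le\tilde g$. So the functions
\[\Delta_n(x,y)=d_{g_n}(x,y)-d_g(\Pi x,\Pi y)\]
are nonnegative and equicontinuous on $\tM\times\tM$.

Let $x,y\in M_\reg$. Since the singular strata have codimension at least two, $d_g(x,y)$ is the infimum of the lengths of curves in $M_\reg$ from $x$ to $y$. Along any such curve, $g_n=g$ for large $n$. Thus $\Delta_n\to0$ on a dense set, and hence uniformly.

By Lemma \ref{lift} and compactness, $\Pi$ maps leaf closures onto leaf closures. It therefore induces a surjection from $(\tM,g_n)/\overline{\tF}$ to $M/\overline\F$ with distortion at most $\sup\Delta_n$, so these spaces converge to $M/\overline\F$. By repeated use of Theorem \ref{sheaf}, $\tF$ is Killing, and its codimension is $d$. Apply the regular case to each $g_n$ and take a diagonal sequence. The leaf spaces obtained are $d$-dimensional Riemannian orbifolds by \cite[Proposition 3.7]{molino}.
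\end{proof}

\section{Basic cohomology of the blown-up foliation}

Here $M$ is complete and need not be compact. Let $U$ and $\hU=\pi^{-1}(U)$ be as in Section \ref{blowup}.

\begin{thm}\label{les}
There is a natural long exact sequence \eqref{sequence}. If $\pi^*$ is injective on $H^{i+1}(\F)$, then \eqref{splitting} holds.
\end{thm}

\begin{proof}
We claim that the sequence of complexes
\begin{equation}\label{short}
0\longrightarrow\Omega(\F)\longrightarrow\Omega(\hF)\oplus\Omega(\F|_U)\longrightarrow\Omega(\hF|_{\hU})\longrightarrow0,
\end{equation}
with maps $\alpha\mapsto(\pi^*\alpha,\alpha|_U)$ and $(\beta,\gamma)\mapsto\beta|_{\hU}-\pi^*\gamma$, is exact.

The first map is injective because $M\setminus\Sigma$ and $U$ cover $M$, and the composite is zero. If $\beta|_{\hU}=\pi^*\gamma$, then $\beta$, viewed on $M\setminus\Sigma$, agrees with $\gamma$ on $U\setminus\Sigma$. The two glue to a basic form on $M$ with image $(\beta,\gamma)$.

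For surjectivity, let $\eta\in\Omega(\hF|_{\hU})$. By (S2), choose a basic function $\varphi$ supported in $U$ and equal to $1$ near $\Sigma$. Then $(\pi^*\varphi)\eta$ extends by zero to a basic form $\beta$ on $\hM$. The form $(\pi^*\varphi-1)\eta$ vanishes over a neighborhood of $\Sigma$, so it equals $\pi^*\gamma$ for a basic form $\gamma$ on $U$. Thus $\eta=\beta|_{\hU}-\pi^*\gamma$, which proves the claim.

By \eqref{retract}, the cohomology sequence of \eqref{short} is \eqref{sequence}. The sequence \eqref{short} is compatible with shrinking $U$, and any two saturated tubes contain a third. So the connecting map is independent of the choices and commutes with foliated diffeomorphisms.

Finally, exactness of \eqref{sequence} at the middle term shows that $i_E^*$ induces an injection
\[\frac{H^i(\hF)}{\pi^*H^i(\F)}\longrightarrow\frac{H^i(\hF|_E)}{(\pi|_E)^*H^i(\F|_\Sigma)}.\]
If $\pi^*$ is injective in degree $i+1$, then the connecting map vanishes on $H^i(\hF|_E)$, so this injection is onto. This gives \eqref{splitting}.
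\end{proof}

\end{document}
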